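\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\mX}{\mathcal X}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mU}{\mathcal U}
\newcommand{\mV}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\wconv}{\stackrel{wsc*}{\rightharpoonup}}
\newcommand{\Cloc}{\mathcal{C}_{\mathrm{loc}}}

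\begin{document}

\title{A short proof of the convergence of trajectory statistical solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems of Bronzi, Mondaini and Rosa give conditions under which trajectory statistical solutions of approximating problems accumulate at a trajectory statistical solution of the limit problem. Both are proved here by one short argument, for arbitrary nets and arbitrary Hausdorff phase spaces. Each trajectory is labelled by the first a~priori bound that it satisfies. The labelled trajectories lie in a locally compact space, where one extraction of a subnet gives both the limit measure and its carrier. Beyond elementary topology and measure theory, only the Riesz representation theorem and the Banach--Alaoglu theorem are used. In particular, Tops\o e's compactness theorem for probability measures is obtained as a by-product instead of being assumed.
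\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Statistical solutions describe how an ensemble of states evolves when individual solutions may fail to be unique. They go back to the work of Foias and Prodi \cite{Foias72,FP76} and of Vishik and Fursikov (see \cite{VF88}) on the Navier--Stokes equations. Building on \cite{FRT13}, Bronzi, Mondaini and Rosa \cite{BMR16} gave a formulation in which the equation enters only through its set of solutions $\mU$, a subset of a space $\mX$ of continuous paths. A $\mU$-trajectory statistical solution is then a tight probability measure on $\mX$ that gives full mass to a Borel subset of $\mU$.

In \cite{BMR24}, the same authors show that this notion is stable under approximation. Their first theorem treats a uniformly tight net $\{\rho_\ve\}$ of trajectory statistical solutions, and their second treats measures $\rho_\ve=S_\ve\mu_\ve$ transported by solution operators. Each assumes that limits of suitably bounded individual solutions belong to $\mU$, and concludes that a subnet of $\{\rho_\ve\}$ converges to a $\mU$-trajectory statistical solution with the expected initial measure. The purpose of this note is to give a simpler proof of these two results. They appear below as Theorems~\ref{Main1} and~\ref{Main2}, with unchanged hypotheses and conclusions.

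The proof in \cite{BMR24} has two stages. A limit measure is first obtained from Tops\o e's extension of Prohorov's theorem to Hausdorff spaces \cite[Theorem 9.1]{Topsoe}. Its carrier is then located by estimating the mass of the closed tails of a net of sets and passing to their intersection. This last step needs outer regularity and a continuity lemma for decreasing nets of compact sets \cite[Lemma 2.1]{BMR24}. Both stages are repeated for the second theorem, for the reason given in \cite[Remark 3.6]{BMR24}.

We replace the two stages by a change of space. Both theorems provide compact sets $\mK_n$, and sets $\mA_{\ve,n}\subset\mK_n$ of approximate solutions obeying the $n$-th a~priori bound. We label a trajectory $u$ by the least $n$ such that $u\in\mA_{\ve,n}$, and follow the law of the pair $(u,n)$. This has two effects. First, the pairs lie in the disjoint union of the $\mK_n$, which is locally compact, so the Riesz and Banach--Alaoglu theorems supply a limit. Second, the expected carrier, which is only $\sigma$-compact in $\mX$, becomes a closed set, so it suffices to find a null neighborhood of each point outside it. The definition of the superior limit provides that neighborhood directly. No theorem of Prohorov type and no continuity lemma is invoked, and the argument is made only once, in Proposition~\ref{prop:main}.

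The ingredients have clear precedents. The closest is the work of Wagner and Wiedemann \cite{WW} on the two-dimensional inviscid limit, where the Banach--Alaoglu theorem is applied on a compact set of trajectories and the limit is shown to be supported on weak solutions. Cutting a measure into pieces carried by compact sets is a familiar step in existence proofs for statistical solutions \cite{FRT13,BMR16}, and restriction to compact sets is a standard route to Prohorov's theorem \cite[Section 8.6]{Bogachev}. Viewing a single Radon measure on a locally compact sum of compact sets is the classical device of \emph{concassage} \cite{Bourbaki,Schwartz}. It is also well known that the support of a weak limit lies in the limit of the supports, see e.g.\ \cite[Proposition 5.1.8]{AGS}. Our contribution is to lift the whole net to one such sum, using partitions that depend on $\ve$, so that these elementary arguments prove the general theorems in one pass.

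Section~\ref{sec:prelim} fixes the notation, states the two classical theorems in the form that we need, and proves the few routine facts about measures that are used. The convergence theorems are proved in Section~\ref{sec:conv}. Section~\ref{sec:app} records a consequence for sequences of approximations.

\section{Preliminaries}\label{sec:prelim}

We keep the terminology of \cite{BMR24}. All topological spaces are Hausdorff, so compact sets are closed, and disjoint compact sets have disjoint open neighborhoods.

\subsection{Functional setting}

Given a space $X$ and an interval $I\subset\RR$, we write $\mX=\Cloc(I,X)$ for the set of continuous maps from $I$ to $X$, with the compact-open topology. The evaluations $\Pi_t u=u(t)$ are continuous and separate points, so $\mX$ is indeed Hausdorff.

The \textbf{topological superior limit} of a family of sets indexed by a directed set $(\mE,\preccurlyeq)$ is the closed set
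\begin{equation}\label{eq:limsup}
 \limsup_{\ve\in\mE}\mA_\ve=\bigcap_{\gamma\in\mE}\overline{\bigcup_{\gamma\preccurlyeq\ve}\mA_\ve}.
\end{equation}
Thus a point lies outside it exactly when it has an open neighborhood that is eventually disjoint from $\mA_\ve$.

\subsection{Elements of measure theory}

A finite Borel measure $\mu$ is \textbf{tight} if $\mu(B)=\sup\{\mu(C): C\subset B,\ C \text{ compact}\}$ for every Borel set $B$. It is \textbf{carried} by a Borel set if the complement of that set is null. We write $\mu(f)=\int f\,\mathrm{d}\mu$, and we denote by $F\mu=\mu\circ F^{-1}$ the \textbf{push-forward} of $\mu$ by a Borel map $F$. The following fact is standard \cite{Schwartz}.

\begin{lemma}\label{lem:image}
Let $\mu$ be a tight probability measure on $Y$ and let $F:Y\to Y'$ be a Borel map. Suppose that there are Borel sets $Y_n\subset Y$ with $\mu(Y_n)\to1$ such that each $F|_{Y_n}$ is continuous. Then $F\mu$ is tight. In particular, this holds when $F$ is continuous.
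\end{lemma}

\begin{proof}
Given a Borel set $B\subset Y'$ and $\eta>0$, choose $n$ and then a compact set $C\subset Y_n\cap F^{-1}B$ with $\mu(C)>F\mu(B)-\eta$. The set $F(C)$ is a compact subset of $B$, and its $F\mu$-measure is at least $\mu(C)$.
\end{proof}

\subsection{Convergence of measures and related results}

A net of Borel probability measures converges in the \textbf{weak-star semicontinuity topology}, written $\mu_\alpha\wconv\mu$, if $\limsup_\alpha\mu_\alpha(f)\le\mu(f)$ for all bounded upper semicontinuous $f$. Equivalently, $\mu(f)\le\liminf_\alpha\mu_\alpha(f)$ for all bounded lower semicontinuous $f$. For a probability measure $\mu$, this amounts to
\begin{equation}\label{eq:open}
 \mu(G)\le\liminf_\alpha\mu_\alpha(G)\quad\text{for every open set } G.
\end{equation}
Indeed, $\mathbf 1_G$ is lower semicontinuous. Conversely, a bounded lower semicontinuous $f$ may be normalized so that $0\le f\le1$, and it is then within $1/k$ of $k^{-1}\sum_{j=1}^k\mathbf 1_{\{f>j/k\}}$, where the sets $\{f>j/k\}$ are open.

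The initial measure will be identified by the usual argument for the uniqueness of tight limits, cf.\ \cite[Theorem 11.2]{Topsoe} and \cite[Section 2.4]{BMR16}.

\begin{lemma}\label{lem:initial}
Let $F:Y\to Y'$ be continuous. If $\rho_\alpha\wconv\rho$ on $Y$ and $F\rho_\alpha\wconv\mu$ on $Y'$, where $\rho$ and $\mu$ are tight probability measures, then $F\rho=\mu$.
\end{lemma}

\begin{proof}
Let $B\subset Y'$ be a Borel set, and take compact sets $C\subset B$ and $D\subset Y\setminus F^{-1}B$. Choose disjoint open sets $G\supset C$ and $H\supset F(D)$. By \eqref{eq:open},
\[
 \mu(C)+\rho(D)\le\liminf_\alpha\rho_\alpha(F^{-1}G)+\liminf_\alpha\rho_\alpha(F^{-1}H)\le1.
\]
Taking the supremum over $C$ and $D$ gives $\mu(B)\le F\rho(B)$. The same bound for $Y'\setminus B$ gives equality.
\end{proof}

The only results that we quote are two textbook theorems, which we combine as follows.

\begin{theorem}[Banach--Alaoglu and Riesz]\label{thm:riesz}
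Let $\{\lambda_\alpha\}$ be a net of Borel probability measures on a locally compact Hausdorff space $Z$. There are a tight measure $\lambda$ with $\lambda(Z)\le1$ and a subnet along which
\begin{equation}\label{eq:vague}
 \lambda(O)\le\liminf_\alpha\lambda_\alpha(O)\quad\text{for every open set } O\subset Z,
\end{equation}
with $\lambda(O)=\lim_\alpha\lambda_\alpha(O)$ whenever $O$ is both open and compact.
\end{theorem}

\begin{proof}
Let $\mC_c(Z)$ be the space of compactly supported continuous functions, with the supremum norm. The closed unit ball of its dual is weak-star compact \cite[Theorem 5.18]{Folland}, so the functionals $f\mapsto\lambda_\alpha(f)$ converge pointwise along a subnet to a positive functional of norm at most one. By the Riesz theorem \cite[Theorem 7.2 and Proposition 7.5]{Folland}, such a functional is given by a tight measure $\lambda$, which satisfies
\[
 \lambda(O)=\sup\{\lambda(f): f\in\mC_c(Z),\ 0\le f\le\mathbf 1_O\}\quad\text{for every open set } O.
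\]
This implies \eqref{eq:vague}. If $O$ is open and compact, then $\mathbf 1_O\in\mC_c(Z)$.
\end{proof}

\section{Convergence of trajectory statistical solutions}\label{sec:conv}

In this section, $X$ is any Hausdorff space, $I\subset\RR$ is any interval, $\mX=\Cloc(I,X)$, and $\mE$ is any directed set. The following notion is due to \cite{BMR16}.

\begin{definition}
Given $\mU\subset\mX$, a \textbf{$\mU$-trajectory statistical solution} is a tight Borel probability measure on $\mX$ that is carried by some Borel set $\mV$ of $\mX$ with $\mV\subset\mU$.
\end{definition}

We first prove the statement common to both convergence theorems.

\begin{prop}\label{prop:main}
Let $\{\rho_\ve\}_{\ve\in\mE}$ be a net of Borel probability measures on $\mX$. Suppose that compact sets $\mK_n\subset\mX$, Borel sets $\mA_{\ve,n}\subset\mK_n$ and numbers $\delta_n\to0$ satisfy
\begin{equation}\label{eq:mass}
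 \rho_\ve(\mA_{\ve,n})\ge1-\delta_n\quad\text{for all }\ve\in\mE\text{ and }n\in\NN.
\end{equation}
Then $\rho_\ve\wconv\rho$ along a subnet, where $\rho$ is a tight probability measure carried by the $\sigma$-compact set
\[
 \mV=\bigcup_{n\in\NN}\mL_n,\qquad \mL_n=\limsup_{\ve\in\mE}\mA_{\ve,n}.
\]
\end{prop}

\begin{proof}
Give $\NN$ the discrete topology and set
\[
 Z=\{(u,n)\in\mX\times\NN: u\in\mK_n\},\qquad \pi(u,n)=u.
\]
Each layer $\mK_n\times\{n\}$ is compact and open in $Z$, so $Z$ is a locally compact Hausdorff space. For fixed $\ve$, the sets $\mD_{\ve,n}=\mA_{\ve,n}\setminus\bigcup_{k<n}\mA_{\ve,k}$ are disjoint, and their union carries $\rho_\ve$ by \eqref{eq:mass}. Place the mass of $\mD_{\ve,n}$ on the $n$-th layer:
\[
 \lambda_\ve(B)=\sum_{n\in\NN}\rho_\ve\big(\{u\in\mD_{\ve,n}:(u,n)\in B\}\big),\qquad B\subset Z\text{ Borel}.
\]
This is a probability measure on $Z$ with $\pi\lambda_\ve=\rho_\ve$. Take the subnet and the measure $\lambda$ given by Theorem~\ref{thm:riesz}, and put $\rho=\pi\lambda$. The limits below are taken along this subnet.

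\emph{Total mass.} The union $Z_n$ of the first $n$ layers is open and compact, and $\lambda_\ve(Z_n)\ge\rho_\ve(\mA_{\ve,n})\ge1-\delta_n$. Hence $\lambda(Z_n)\ge1-\delta_n$ for all $n$, and $\lambda(Z)=1$. By Lemma~\ref{lem:image}, $\rho$ is a tight probability measure.

\emph{Convergence.} For an open set $\mG\subset\mX$, inequality \eqref{eq:vague} with $O=\pi^{-1}\mG$ reads $\rho(\mG)\le\liminf_\ve\rho_\ve(\mG)$. This is \eqref{eq:open}, so $\rho_\ve\wconv\rho$.

\emph{Carrier.} Each $\mL_n$ is a closed subset of $\mK_n$, so $\mV$ is $\sigma$-compact and $L=\{(u,n):u\in\mL_n\}$ is closed in $Z$. Let $(u,n)\in Z\setminus L$. By \eqref{eq:limsup}, some open neighborhood $\mG$ of $u$ is eventually disjoint from $\mA_{\ve,n}$, and this remains true along the subnet. By \eqref{eq:vague}, the open neighborhood $O=(\mG\cap\mK_n)\times\{n\}$ of $(u,n)$ in $Z$ satisfies
\[
 \lambda(O)\le\liminf_\ve\rho_\ve(\mG\cap\mD_{\ve,n})=0.
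\]
Every compact subset of $Z\setminus L$ is covered by finitely many such null sets. Since $\lambda$ is tight, $\lambda(Z\setminus L)=0$, and therefore $\rho(\mV)\ge\lambda(L)=1$.
\end{proof}

The two theorems now correspond to two choices of the sets $\mA_{\ve,n}$.

\begin{theorem}[{\cite[Theorem 3.1]{BMR24}}]\label{Main1}
For each $\ve\in\mE$, let $\mU_\ve\subset\mX$ and let $\rho_\ve$ be a $\mU_\ve$-trajectory statistical solution carried by a Borel set $\mV_\ve\subset\mX$. Let $\mU\subset\mX$. Assume that there are compact sets $\mK_n\subset\mX$ and numbers $\delta_n\to0$ such that, for every $n\in\NN$,
\begin{enumerate}[label=(A\arabic*)]
 \item\label{A1} $\rho_\ve(\mX\setminus\mK_n)<\delta_n$ for every $\ve\in\mE$;
 \item\label{A2} $\limsup_{\ve\in\mE}(\mV_\ve\cap\mK_n)\subset\mU$.
\end{enumerate}
Then $\rho_\ve\wconv\rho$ along a subnet, for some $\mU$-trajectory statistical solution $\rho$. If, in addition, $I$ has a least element $t_0$ and $\Pi_{t_0}\rho_\ve\wconv\mu_0$ for a tight Borel probability measure $\mu_0$ on $X$, then $\Pi_{t_0}\rho=\mu_0$.
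\end{theorem}

\begin{proof}
The sets $\mA_{\ve,n}=\mV_\ve\cap\mK_n$ satisfy \eqref{eq:mass} by \ref{A1}. Proposition~\ref{prop:main} gives a tight limit $\rho$ whose Borel carrier $\mV$ lies in $\mU$ by \ref{A2}. The last assertion is Lemma~\ref{lem:initial} with $F=\Pi_{t_0}$, applied along the subnet.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.2]{BMR24}}]\label{Main2}
Let $I$ have a least element $t_0$, and let $\mU\subset\mX$. For each $\ve\in\mE$, let $S_\ve:X\to\mX$ be a Borel map and let $\mu_\ve$ be a tight Borel probability measure on $X$. Write $\mU_\ve=S_\ve(X)$ and $P_\ve=\Pi_{t_0}S_\ve$. Assume that there are a tight Borel probability measure $\mu_0$ on $X$, compact sets $K_n\subset X$ and $\mK_n\subset\mX$, and numbers $\delta_n\to0$ such that
\begin{enumerate}[label=(H\arabic*)]
 \item\label{H1} $P_\ve\mu_\ve\wconv\mu_0$;
 \item\label{H2} $S_\ve|_{K_n}$ is continuous for all $\ve$ and $n$;
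 \item\label{H3} $\mu_\ve(X\setminus K_n)\le\delta_n$ for all $\ve$ and $n$;
 \item\label{H4} $S_\ve(K_n)\subset\mK_n$ for all $\ve$ and $n$;
 \item\label{H5} $\limsup_{\ve\in\mE}S_\ve(K_n)\subset\mU$ for all $n$.
\end{enumerate}
Then $\rho_\ve=S_\ve\mu_\ve$ is a $\mU_\ve$-trajectory statistical solution for every $\ve$. Moreover, $\rho_\ve\wconv\rho$ along a subnet, for some $\mU$-trajectory statistical solution $\rho$ with $\Pi_{t_0}\rho=\mu_0$.
\end{theorem}

\begin{proof}
The sets $\mA_{\ve,n}=S_\ve(K_n)$ are compact by \ref{H2} and lie in $\mK_n$ by \ref{H4}. By \ref{H3}, they satisfy $\rho_\ve(\mA_{\ve,n})\ge\mu_\ve(K_n)\ge1-\delta_n$. Thus $\rho_\ve$ is carried by the Borel set $\bigcup_n\mA_{\ve,n}\subset\mU_\ve$, and it is tight by Lemma~\ref{lem:image} with $Y_n=K_n$. Proposition~\ref{prop:main} gives a tight limit $\rho$ whose Borel carrier $\mV$ lies in $\mU$ by \ref{H5}. Since $\Pi_{t_0}\rho_\ve=P_\ve\mu_\ve$, Lemma~\ref{lem:initial} and \ref{H1} give $\Pi_{t_0}\rho=\mu_0$.
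\end{proof}

\begin{remark}
The argument by null neighborhoods cannot be run in $\mX$ itself. Take $X=\RR$ and list the constant paths with rational values as $q_1,q_2,\dots$. Let every $\rho_\ve$ give mass $2^{-n}$ to $q_n$, and let $\mA_{\ve,n}=\mK_n=\{q_1,\dots,q_n\}$. A constant path with irrational value lies outside $\mV$, yet all of its open neighborhoods have positive measure. The labels remove this obstruction, because in $Z$ the different layers do not accumulate at any point.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop:main} uses no property of $\mX$ other than being Hausdorff. With $\mA_{\ve,n}=\mK_n$, it shows that every uniformly tight net of Borel probability measures on a Hausdorff space has a subnet converging to a tight probability measure. This is the case of Tops\o e's theorem from which the proofs in \cite{BMR24} start.
\end{remark}

\section{Application to sequences of approximations}\label{sec:app}

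In \cite[Section 4]{BMR24}, the two theorems are applied to inviscid limits and to Galerkin approximations of the Navier--Stokes equations. Checking the hypotheses there is a matter of estimates on individual solutions, which we do not revisit. The compact sets of trajectories in those examples are metrizable, and in that situation the proof above yields subsequences, as it does in the classical sequential form of Prohorov's theorem \cite[Section 8.6]{Bogachev}.

\begin{cor}
Suppose that $\mE=\NN$, with its usual order, and that every $\mK_n$ is metrizable. Then the subnets in Proposition~\ref{prop:main} and in Theorems~\ref{Main1} and~\ref{Main2} can be taken to be subsequences.
\end{cor}

\begin{proof}
Every element of $\mC_c(Z)$ is supported in finitely many layers, and each $\mC(\mK_n)$ is separable. Hence $\mC_c(Z)$ is separable, and the closed unit ball of its dual is metrizable in the weak-star topology. The only extraction that was made, in Theorem~\ref{thm:riesz}, can therefore be made along a subsequence.
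\end{proof}

\end{document}
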